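\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Counting zeros of weighted Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of zeros of the reproducing kernel of the space of entire functions that are square integrable against a given measure. No symmetry or regularity of the measure is assumed. We prove that, along a sequence of radii, the number of zeros is at least a constant multiple of the characteristic function of the space, for every positive order of growth except the Gaussian order two. The constant is uniform over large orders, including infinite order. The same bound holds in the unit disk when the growth is fast enough. For radial measures in the plane, it holds with an absolute constant as soon as the growth is faster than Gaussian.
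\end{abstract}

\maketitle

\section{Introduction}

The problem of deciding when a Bergman kernel has zeros goes back to Lu Qi-keng \cite{Lu} (see the survey \cite{Boas}). For weighted spaces of entire functions little has been known. Per\"al\"a \cite{Perala} asked whether a radial weight on the plane can produce a kernel with infinitely many zeros. Boudreaux \cite{Boudreaux} gave such weights, for which the kernel has non-integer order and Hadamard's theorem applies. At integer or infinite order, growth and positive definiteness do not force any zeros, as the kernel $\exp(z\bar w+z^2\bar w^2)$ shows. In this paper we prove that the kernel of a \emph{measure} must have many zeros at these orders too, with a single exception.

Let $\mu$ be a locally finite positive Borel measure on a domain $\Omega\subset\C$, and let $A^2(\mu)$ be the space of all holomorphic functions on $\Omega$ with $\|f\|^2=\int|f|^2\dd\mu<\infty$. We call $\mu$ \emph{admissible} if $A^2(\mu)\neq\{0\}$ and $\sup_X|f|\le C_X\|f\|$ for every compact $X\subset\Omega$. Then $A^2(\mu)$ is a Hilbert space with a reproducing kernel $K(z,w)=K_w(z)$, and $K(z,z)>0$ everywhere (see Section \ref{sec:prelim}).

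When $\Omega$ is the plane or the unit disk $\D$, we measure the size of the space by its \emph{characteristic}
\[
T(r)=\frac1{4\pi}\int_0^{2\pi}\log\frac{K(re^{i\theta},re^{i\theta})}{K(0,0)}\dd\theta .
\]
This function limits the number of zeros in the space. Indeed, if $f\in A^2(\mu)$ has $n_f(t)$ zeros in $\{|z|\le t\}$ and $f(0)\ne0$, then Jensen's formula gives $\int_0^r n_f(t)\,t^{-1}\dd t\le T(r)+O(1)$. The \emph{order} of $\mu$ is
\[
\rho=\limsup_{r\to\infty}\frac{\log^+T(r)}{\log r}\quad(\Omega=\C),\qquad
\rho=\limsup_{r\to1}\frac{\log^+T(r)}{\log\frac1{1-r}}\quad(\Omega=\D).
\]
Let $n(r,w)$ be the number of zeros of $K_w$ in $\{|z|\le r\}$, counted with multiplicity, and put
\[
n(r)=\sup_{|w|\le r}n(r,w).
\]
The Gaussian weight $\pi^{-1}e^{-|z|^2}$ has kernel $e^{z\bar w}$, so that $\rho=2$ and $n(r)=0$. Our main result says that no other positive order is exceptional.

\begin{thm}\label{thm:plane}
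Let $\mu$ be \emph{any} admissible measure on $\C$ of order $\rho\in(0,\infty]$, $\rho\ne2$. Then
\[
\limsup_{r\to\infty}\frac{n(r)}{T(r)}>0 .
\]
Moreover, for every $\eps>0$ there is a constant $c(\eps)>0$, independent of $\mu$, such that this upper limit is at least $c(\eps)$ whenever $2+\eps\le\rho\le\infty$.
\end{thm}

\begin{rem}
The uniform bound is sharp up to the value of the constant. For the weight $e^{-|z|^\rho}$ we have $n(r)/T(r)\to2/\pi$ for every $\rho>2$ (Section \ref{ex:ML}). Order zero has to be excluded, since $n$ is bounded and $T$ is unbounded for the weight $(1+|z|^2)^{-3}$.
\end{rem}

\begin{rem}
For finite $\rho$, the proof gives the first assertion also when $n(r)$ is replaced by the average of $n(r,w)$ over the disk $\{|w|\le r\}$.
\end{rem}

The argument is local, and it applies in the unit disk as well.

\begin{thm}\label{thm:disk}
There are absolute constants $\rho_0<\infty$ and $c>0$ such that every admissible measure on $\D$ of order $\rho\in(\rho_0,\infty]$ satisfies
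\[
\limsup_{r\to1}\frac{n(r)}{T(r)}\ge c .
\]
\end{thm}

\begin{rem}
Our constants come from compactness and are not explicit. The example in Section \ref{ex:disk} shows that $\rho_0\ge1$.
\end{rem}

Two admissible measures are \emph{equivalent} if their spaces coincide as sets. By the closed graph theorem the norms are then comparable, so the characteristics differ by a bounded quantity. Boudreaux \cite{Boudreaux} proved that every admissible weight has \emph{some} equivalent weight whose kernel has zeros. For large spaces we obtain the following.

\begin{cor}
If $\mu$ is as in Theorem \ref{thm:plane} or Theorem \ref{thm:disk}, then $n(r)$ is unbounded for \emph{every} admissible measure equivalent to $\mu$.
\end{cor}

\subsection{Radial measures}

If $\mu$ is invariant under rotations, then
\begin{equation}\label{eq:G}
K(z,w)=G(z\bar w),\qquad G(x)=\sum_{k\ge0}\frac{x^k}{m_k},\qquad m_k=\int|z|^{2k}\dd\mu .
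\end{equation}
Here $n(r)$ is the number of zeros of $G$ in $\{|x|\le r^2\}$, and $2T(r)=\log\bigl(G(r^2)/G(0)\bigr)$. In this case we can go all the way down to Gaussian growth.

\begin{thm}\label{thm:radial}
There is an absolute constant $c>0$ such that, for every radial admissible measure on $\C$,
\[
\text{either}\quad T(r)=O(r^2)\qquad\text{or}\qquad\limsup_{r\to\infty}\frac{n(r)}{T(r)}\ge c .
\]
\end{thm}

It follows that the behavior Per\"al\"a asked about is the rule.

\begin{cor}\label{cor:borel}
For a radial admissible measure on $\C$, the exponent of convergence of the zeros of $G$ equals the order of $G$, unless $G(x)=e^{bx}P(x)$ with $P$ entire of order less than $1$. In particular, $G$ has infinitely many zeros unless it is a polynomial times $e^{bx}$.
\end{cor}

We do not know whether Theorem \ref{thm:radial} holds without the symmetry assumption.

\subsection{Background and related results}

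Suita and Yamada \cite{SY} showed that the unweighted kernel of a smoothly bounded, multiply connected planar domain has zeros. In the disk, logarithmically subharmonic weights give zero-free kernels, by Hedenmalm, Jakobsson and Shimorin \cite{HJS}. Zeytuncu \cite{Zeytuncu} found radial weights whose kernels vanish, and Per\"al\"a \cite{Perala} produced kernels with arbitrarily many zeros. For general entire functions of finite order, lower bounds for the number of zeros in terms of the growth are classical, and they degenerate at every integer order (see \cite{GO}).

The earlier argument closest to ours is that of Engli\v{s} \cite{Englis}, who studied high powers of a fixed weight. He showed by normal families that, if these kernels are zero-free, then the weight has a sesqui-holomorphic extension. We also pass to a limit of this kind, but we allow zeros. The main point, Proposition \ref{prop:rigid}, is that an entire limit must be flat.

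Several of our tools are standard. Rescaling at P\'olya peaks \cite{Edrei} is a common device in value distribution theory, and Bergweiler and Bock \cite{BB} developed a version for infinite order. Cauchy transforms of annihilating measures come from rational approximation \cite{Gamelin}. The choice of contour in Lemma \ref{lem:crit} is in the spirit of Sj\"ostrand \cite{Sjostrand}, and Section \ref{sec:flat} adapts an idea of Nishino \cite{Nishino} on exceptional values in holomorphic families.

\section{Definitions and Preliminaries}\label{sec:prelim}

We write $\D_R=\{|z|<R\}$, and $\mathrm{d}A$ for area measure. Let $\mu$ be admissible on $\Omega$. Since $\mu$ is locally finite,
\begin{equation}\label{eq:division}
f\in A^2(\mu),\ f(a)=0\quad\Longrightarrow\quad \frac{f(z)}{z-a}\in A^2(\mu).
\end{equation}
Hence the functions in $A^2(\mu)$ have no common zero, and $\log K(z,z)$ is a smooth subharmonic function. We put
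\[
\mm=\frac1{4\pi}\Delta\log K(z,z)\dd A .
\]
In the plane and in the disk, Jensen's formula gives $T(r)=\int_0^r\mm(\D_t)\,t^{-1}\dd t$.

If $p$ is a polynomial, the measure $|e^{p}|^2\mu$ has kernel $e^{-p(z)}K(z,w)\overline{e^{-p(w)}}$. We call this a \emph{change of gauge}. It affects neither $\mm$ nor the zeros of $K$.

We use two facts about subharmonic functions in Euclidean domains \cite[Theorem 4.1.9]{Hormander}. First, a sequence that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$. Second (Hartogs' lemma), if $u_j\to u$ in $L^1_{\rm loc}$ and $u$ is continuous, then $u_j\le u+o(1)$ locally uniformly.

\subsection{A formula for the kernel}

The Cauchy transform of a finite complex measure $\tau$ is
\[
\cC\tau(a)=\frac1\pi\int\frac{\mathrm{d}\tau(\zeta)}{a-\zeta}.
\]
It satisfies $\bar\partial\,\cC\tau=\tau$ and $\int_{\D_R}|\cC\tau|\dd A\le2R\|\tau\|$, where $\|\tau\|$ is the total variation.

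For $w\in\Omega$, let $\tau_w=\overline{K_w}\,\mu-\delta_w$. For every $f\in A^2(\mu)$ we have
\begin{equation}\label{eq:annih}
\int f\dd\tau_w=0,\qquad\|f\tau_w\|\le2\|f\|\,K(w,w)^{1/2}.
\end{equation}

\begin{lem}\label{lem:E}
There are functions $E_w\in L^1_{\rm loc}(\Omega)$, $w\in\Omega$, such that
\[
\bar\partial E_w=\tau_w,\qquad fE_w=\cC(f\tau_w)\quad\text{for all }f\in A^2(\mu).
\]
For almost every $a$, the function $w\mapsto(w-a)E_w(a)$ is holomorphic in $\Omega$. If $\chi$ is a real Lipschitz function with compact support in $\Omega$, then for all $z,w\in\Omega$
\begin{equation}\label{eq:formula}
\bigl(\chi(z)-\chi(w)\bigr)K(z,w)=\int\Bigl[K(a,w)E_z(a)\,\bar\partial\chi(a)-K(z,a)\overline{E_w(a)}\,\partial\chi(a)\Bigr]\dd A(a).
\end{equation}
\end{lem}

\begin{proof}
For almost every $a$, the function $|a-\zeta|^{-1}$ is $\mu$-integrable near $a$. Fix such an $a$, and let $w\ne a$ and $f_1,f_2\in A^2(\mu)$. By \eqref{eq:division}, the function
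\[
\zeta\mapsto\frac{f_1(a)f_2(\zeta)-f_2(a)f_1(\zeta)}{a-\zeta}
\]
belongs to $A^2(\mu)$. Integrating it against $\tau_w$ gives $f_1(a)\,\cC(f_2\tau_w)(a)=f_2(a)\,\cC(f_1\tau_w)(a)$. Therefore
\[
E_w(a)=\frac1{\pi f(a)}\left[\int\frac{f(\zeta)K(w,\zeta)}{a-\zeta}\dd\mu(\zeta)-\frac{f(w)}{a-w}\right]
\]
does not depend on the choice of $f\in A^2(\mu)$ with $f(a)\ne0$. This proves everything except \eqref{eq:formula}.

Put $I=\int\chi(\zeta)K(z,\zeta)K(\zeta,w)\dd\mu(\zeta)$. Testing $\bar\partial E_z=\tau_z$ against $\chi K_w$, which is justified by mollifying $\chi$, we get
\[
I-\chi(z)K(z,w)=-\int K(a,w)E_z(a)\,\bar\partial\chi(a)\dd A(a).
\]
Interchanging $z$ and $w$ and taking complex conjugates, we get
\[
I-\chi(w)K(z,w)=-\int K(z,a)\overline{E_w(a)}\,\partial\chi(a)\dd A(a).
\]
The difference of these two identities is \eqref{eq:formula}.
\end{proof}

\subsection{Negligible sequences}

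We say that domains $\Omega_j$ \emph{exhaust} $\C$ if every compact set lies in $\Omega_j$ for large $j$. Fix such domains and a sequence $\lambda_j\to\infty$. We often drop the index $j$. Estimates containing $o(\lambda)$ refer to $j\to\infty$, and are uniform when the free variables stay in a fixed compact set.

\begin{defn}
A sequence of holomorphic functions $Q_j$ on $\Omega_j$ is \emph{negligible} if $\lambda_j^{-1}\log|Q_j|\to0$ in $L^1_{\rm loc}(\C)$.
\end{defn}

A finite product of negligible sequences is negligible. By Hartogs' lemma, a negligible sequence satisfies $|Q|\le e^{o(\lambda)}$. A matching lower bound holds on many circles.

\begin{lem}\label{lem:circles}
If $Q_j$ is negligible and $\eps>0$, then there are sets $I_j\subset[\eps,2\eps]$ of measure at least $\eps/2$ such that $|Q_j(z)|\ge e^{-o(\lambda_j)}$ uniformly for $|z|\in I_j$.
\end{lem}

\begin{proof}
Since $\lambda^{-1}\Delta\log|Q|\to0$ in the sense of distributions, $Q$ has $o(\lambda)$ zeros $\zeta_k$ in $\D_{3\eps}$. Write $Q=Q^0\prod(z-\zeta_k)$. The harmonic functions $\lambda^{-1}\log|Q^0|$ tend to zero in $L^1(\D_{3\eps})$, hence uniformly for $|z|\le2\eps$. On the circle $|z|=t$, the logarithm of the modulus of the product is at least $\sum\log\bigl|t-|\zeta_k|\bigr|$. The norm of this sum in $L^1[\eps,2\eps]$ is $o(\lambda)$, and Chebyshev's inequality finishes the proof.
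\end{proof}

\section{Rigidity of kernels with few zeros}

In this section we prove the local statement behind Theorems \ref{thm:plane} and \ref{thm:disk}.

\begin{prop}\label{prop:rigid}
Let $\mu_j$ be admissible measures on domains exhausting $\C$, and let $\lambda_j\to\infty$. Suppose that $\mm_j/\lambda_j$ converges vaguely to a locally finite measure $\sigma$, and that
\begin{equation}\label{eq:few}
\int_{\D_R}n_j(R,w)\dd A(w)=o(\lambda_j)\qquad\text{for every }R>0 .
\end{equation}
Then $\sigma$ is a constant multiple of area measure.
\end{prop}

We first show that $K(z,w)$ behaves like $e^{\lambda g(z,w)}$ with an entire phase $g$. We then estimate $E_w$ in terms of $g$, and use \eqref{eq:formula} to exclude critical points off the diagonal. Finally we show that only the Gaussian phase has no such points. Throughout, we may pass to subsequences.

\subsection{The limiting phase}

Put $\varphi_j(z)=\lambda_j^{-1}\log K_j(z,z)$, and let $\varphi$ be a subharmonic function on $\C$ with $\Delta\varphi=4\pi\sigma$. Take a smooth cutoff function equal to $1$ on $\D_{R+1}$. The logarithmic potentials of the truncated measures $\Delta\varphi_j$ converge in $L^1(\D_R)$ to the potential of the truncated measure $\Delta\varphi$. Thus $\varphi_j-\varphi$ is the sum of a function tending to zero in $L^1(\D_R)$ and a function harmonic in $\D_{R+1}$. We approximate the latter by a harmonic polynomial and let $R\to\infty$ slowly. After changes of gauge, we may therefore assume that $\varphi_j\to\varphi$ in $L^1_{\rm loc}(\C)$.

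The functions $u_j(z,w)=\lambda_j^{-1}\log|K_j(z,w)|$ are symmetric, and plurisubharmonic in $(z,\bar w)$. They satisfy
\begin{equation}\label{eq:CS}
2u_j(z,w)\le\varphi_j(z)+\varphi_j(w),\qquad u_j(z,z)=\varphi_j(z).
\end{equation}
So a subsequence converges in $L^1_{\rm loc}(\C^2)$ to a function $u$, plurisubharmonic in $(z,\bar w)$. By \eqref{eq:few} we have $\Delta_zu=0$, and by symmetry $\Delta_wu=0$. A non-negative Hermitian matrix with zero trace vanishes, so $u$ is pluriharmonic. Hence
\[
u=\re g,\qquad g\text{ is entire in }(z,\bar w),\qquad g(w,z)=\overline{g(z,w)} .
\]
Hartogs' lemma gives $\varphi(z)\le u(z,z)$. The reverse inequality follows by passing to the limit in \eqref{eq:CS} and averaging both variables over a small disk. Thus
\[
\varphi(z)=g(z,z),\qquad D(z,w):=\varphi(z)+\varphi(w)-2u(z,w)\ge0 .
\]
We write
\begin{equation}\label{eq:P}
K_j(z,w)=e^{\lambda_jg(z,w)}P_j(z,w),\qquad\text{so that}\quad|P(z,w)|\le e^{o(\lambda)} .
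\end{equation}
Call $w$ \emph{good} if the sequence $P_j(\cdot,w)$ is negligible. By Fubini's theorem, after passing to a further subsequence, almost every $w$ is good.

\subsection{The size of the Cauchy transform}

The measures $\mu_j$ may be very large on small sets. The next lemma provides a multiplier that compensates for this.

\begin{lem}\label{lem:Q}
There is a negligible sequence $Q$ such that, for every $R$ and uniformly for $|w|\le R$,
\begin{align}
\int_{\D_R}|Q|^2e^{\lambda\varphi}\dd\mu&\le e^{o(\lambda)},\label{eq:mass}\\
\int_{\D_R}|QE_w|\,e^{\lambda(\varphi-\varphi(w))/2}\dd A&\le e^{o(\lambda)}.\label{eq:crude}
\end{align}
\end{lem}

\begin{proof}
Fix $R$ and $\delta>0$. Choose finitely many good points $b$ so that the sets $\{z:D(z,b)\le\delta\}$ cover $\D_R$, and put $Q=\prod_bP(\cdot,b)$. This sequence is negligible.

The functions $f_b=e^{-\lambda\varphi(b)/2}K_b$ satisfy $\|f_b\|^2=P(b,b)\le e^{o(\lambda)}$. If $z\in\D_R$ and $D(z,b)\le\delta$, then
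\[
|Q(z)|e^{\lambda\varphi(z)/2}\le e^{o(\lambda)}|P(z,b)|e^{\lambda\varphi(z)/2}\le e^{\lambda\delta/2+o(\lambda)}|f_b(z)| .
\]
By Lemma \ref{lem:E} and \eqref{eq:annih},
\[
\int_{\D_R}|f_bE_w|\dd A\le4R\|f_b\|K(w,w)^{1/2}\le e^{\lambda\varphi(w)/2+o(\lambda)} .
\]
Summing over $b$, we obtain \eqref{eq:mass} and \eqref{eq:crude} for this $R$, with $e^{\lambda\delta+o(\lambda)}$ on the right. Now let $R\to\infty$ and $\delta\to0$ sufficiently slowly as $j\to\infty$. The resulting diagonal sequence $Q$ is still negligible and satisfies both estimates.
\end{proof}

The estimate \eqref{eq:crude} is too weak for our purpose, by a factor $e^{\lambda D/2}$. We recover this factor from the theorems of Harnack and Liouville, using that $g$ is entire. Put
\[
\widetilde E_w(z)=E_w(z)\,e^{\lambda(\varphi(z)-g(w,z))} .
\]

\begin{lem}\label{lem:sharp}
For every $R$, and uniformly for $|w|\le R$,
\[
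\int_{\D_R}|Q^2\widetilde E_w|\dd A\le e^{o(\lambda)} .
\]
\end{lem}

\begin{proof}
Suppose not, and cover $\D_R$ by $O(\lambda^2)$ disks of radius $1/\lambda$. Along a subsequence we find $\eta>0$, points $w_j\to w$, and disks $V_j$ shrinking to a point $a$, such that
$\int_{V_j}|Q^2\widetilde E_{w_j}|\dd A\ge e^{2\eta\lambda}$. Define
\[
F(z)=Q(z)^2E_{w_j}(z)\exp\bigl\{\lambda\bigl(2g(z,a)-g(z,w)-\varphi(a)\bigr)\bigr\}.
\]
The exponential factor is holomorphic in $z$, and its modulus equals
\[
\exp\bigl\{\lambda\bigl(\varphi(z)-u(z,w)-D(z,a)\bigr)\bigr\}.
\]
Since $D(a,a)=0$, for large $j$ we have
\begin{equation}\label{eq:big}
\int_{V_j}|F|\dd A\ge e^{\eta\lambda}.
\end{equation}

Fix $L>|a|$. The measure $\bar\partial F$ is the product of $\tau_{w_j}$, of $Q^2$, and of the exponential factor. By \eqref{eq:P} and the inequality $D\ge0$, on $\D_{L+1}$ we have
\[
|\bar\partial F|\le e^{o(\lambda)}\bigl(|Q|^2e^{\lambda\varphi}\mu+\delta_{w_j}\bigr).
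\]
By \eqref{eq:mass}, the total variation of $\bar\partial F$ in this disk is at most $e^{o(\lambda)}$. Let $F_0$ be the Cauchy transform of the restriction of $\bar\partial F$ to $\D_{L+1}$. Then $F=F_0+h$ in $\D_{L+1}$, where $h$ is holomorphic and $\int_{\D_{L+1}}|F_0|\dd A\le e^{o(\lambda)}$.

On the other hand,
\[
|F|\le e^{o(\lambda)}\,|QE_{w_j}|\,e^{\lambda(\varphi-\varphi(w_j))/2}\,e^{\lambda\psi},\qquad\text{where}\quad\psi(z)=\tfrac12D(z,w)-D(z,a).
\]
Using \eqref{eq:crude} and the mean value property of $h$ on disks of radius $1/\lambda$, we obtain
\[
\lambda^{-1}\log|h|\le\psi^++o(1)\quad\text{uniformly in }\D_L .
\]
Let $v_L$ be the largest subharmonic minorant of the continuous function $\psi^+$ in $\D_L$. Then $v_L\ge0$ and $\lambda^{-1}\log|h|\le v_L+o(1)$ uniformly in $\D_L$. Since $v_L$ is upper semicontinuous, \eqref{eq:big} implies $v_L(a)\ge\eta$. As $L\to\infty$, the functions $v_L$ decrease to a subharmonic function $v$ on $\C$ with
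\[
0\le v\le\psi^+,\qquad v(a)\ge\eta .
\]

We claim that $\psi$ is bounded above. Let $M$ be the maximum of $\varphi/2$ on the disk $|b-a|\le3|w-a|+1$. For each $z\in\C$, the function $b\mapsto\frac12\varphi(z)+M-u(z,b)$ is harmonic and non-negative in this disk. By Harnack's inequality, its value at $w$ is at most twice its value at $a$. This means that
\[
2u(z,a)-u(z,w)-\tfrac12\varphi(z)\le M .
\]
The left side differs from $\psi(z)$ by a constant, which proves the claim.

By Liouville's theorem, $v$ is constant. But $\psi(w)=-D(w,a)\le0$, so $v(w)=0$. This contradicts $v(a)\ge\eta$.
\end{proof}

\subsection{Critical points of the phase}

We denote by $g_1$ the derivative of $g$ in its first variable.

\begin{lem}\label{lem:crit}
If $\Delta\varphi(z_0)>0$ and $w_0\ne z_0$, then $g_1(z_0,w_0)\ne g_1(z_0,z_0)$.
\end{lem}

\begin{proof}
Suppose that equality holds. The assumptions of Proposition \ref{prop:rigid} are invariant under a fixed affine change of variable. So we may assume that $z_0=0$, that $\partial_z\partial_{\bar w}g(0,0)=1$, and that
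\[
g(z,0)-g(z,w_0)=\text{const}+qz^2+O(|z|^3),\qquad q\ge0 .
\]
Put $m=2q+1$ and $t=q+\frac1{2m}$, and define
\[
\Theta_w(z,a)=g(z,a)+g(a,w)-g(a,a)-g(z,w)-tz^2 .
\]
This function is holomorphic in $z$. By Taylor's formula,
\[
\Theta_{w_0}(z,a)=z\bar a-|a|^2-qa^2-\frac{z^2}{2m}+O\bigl((|z|+|a|)^3\bigr).
\]

\emph{Choice of contours.} Write $a=\alpha+i\beta$. For $z=x-im\beta$ with $x$ real, the real part of the quadratic terms is
\[
-\frac{(x-m\alpha)^2}{2m}-\frac{\alpha^2}2-\frac{3\beta^2}2 ,
\]
a negative definite form in $(x,\alpha,\beta)$. Fix $\delta\in(0,\frac12)$ so small that $\re\Theta_{w_0}(x-im\beta,a)<0$ whenever $|x|,|a|\le\delta$ and $(x,a)\ne(0,0)$. In particular $\re\Theta_{w_0}(\pm\delta,0)<0$.

For $\beta\ne0$ and $\eps'\ge0$, let $\Gamma_a$ be the path from $-\delta$ to $\delta$ that consists of two vertical segments and a horizontal segment at height
\[
\im z=-m\beta-\eps'\operatorname{sign}\beta .
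\]
Choose $\eps>0$ small, with $3\eps<\min(\delta,|w_0|)$. When $\eps'=0$, the function $\re\Theta_{w_0}$ is bounded above by a negative constant for $\eps\le|a|\le2\eps$ and $z\in\Gamma_a$. By continuity, we can fix $\eta>0$, a small $\eps'\in(0,\eps)$, and a good point $w$ near $w_0$ with $|w|>2\eps$, so that
\begin{equation}\label{eq:contour}
\re\Theta_w(z,a)\le-\eta,\quad|z|\le1,\quad|z-a|\ge\eps'\qquad(\eps\le|a|\le2\eps,\ z\in\Gamma_a).
\end{equation}
Notice that $\Gamma_a$ and $a$ lie on opposite sides of the real axis.

\emph{An integral representation.} Apply Lemma \ref{lem:circles} to the sequence $Q$ of Lemma \ref{lem:Q}, and put
\[
\chi(a)=\frac{\bigl|I_j\cap[\,|a|,\infty)\bigr|}{|I_j|}.
\]
Then $0\le\chi\le1$, with $\chi=1$ for $|a|\le\eps$ and $\chi=0$ for $|a|\ge2\eps$. Also $|\nabla\chi|\le e^{o(\lambda)}|Q|^2$ almost everywhere. Since $\chi(w)=0$, formula \eqref{eq:formula} becomes
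\begin{equation}\label{eq:rep}
\chi(z)P(z,w)e^{-\lambda tz^2}=\int e^{\lambda\Theta_w(z,a)}p(z,a)\dd A(a),
\end{equation}
where
\[
p(z,a)=P(a,w)\widetilde E_z(a)\,\bar\partial\chi(a)-P(z,a)\overline{\widetilde E_w(a)}\,\partial\chi(a).
\]
By Lemma \ref{lem:sharp}, $\int|p(z,a)|\dd A(a)\le e^{o(\lambda)}$ uniformly for $|z|\le2$. For almost every $a$, the function $(z-a)p(z,a)$ is holomorphic in $z$. The mean value inequality therefore gives
\begin{equation}\label{eq:amp}
\int\sup_{|z|\le1}\bigl|(z-a)p(z,a)\bigr|\dd A(a)\le e^{o(\lambda)} .
\end{equation}

\emph{The contradiction.} Let $P^*(z)=\overline{P(\bar z,w)}$. This function is holomorphic in $\D_2$ and bounded there by $e^{o(\lambda)}$. Multiplying \eqref{eq:rep} by $P^*$ and integrating over $[-\delta,\delta]$, we get
\[
J:=\int_{-\delta}^{\delta}\chi(x)|P(x,w)|^2e^{-\lambda tx^2}\dd x=\int\!\!\int_{-\delta}^{\delta}e^{\lambda\Theta_w(z,a)}p(z,a)P^*(z)\dd z\dd A(a).
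\]
The only singularity of the inner integrand is at $z=a$, which does not lie between $[-\delta,\delta]$ and $\Gamma_a$. So we may move the inner integral to $\Gamma_a$. Then \eqref{eq:contour} and \eqref{eq:amp} give $J\le e^{-\eta\lambda+o(\lambda)}$.

On the other hand, $w$ is good. For any $\eps_1\in(0,\eps/2)$, Lemma \ref{lem:circles} applied to $P(\cdot,w)$ on $[\eps_1,2\eps_1]$ gives $J\ge e^{-4t\eps_1^2\lambda-o(\lambda)}$. This is a contradiction once $4t\eps_1^2<\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rigid}}\label{sec:flat}

We may assume $\sigma\ne0$, so that $\Delta\varphi>0$ near some point $z_0$. The functions
\[
B(z,\zeta)=g_1(z,\bar\zeta),\qquad H(z,\zeta,s)=\frac{B(z,\zeta+s)-B(z,\zeta)}{s}
\]
are entire, and $H(z,\bar z,0)=\frac14\Delta\varphi(z)$. Let $W\subset\C^2$ be a ball around $(z_0,\bar z_0)$ on which $H(z,\zeta,0)\ne0$. For $(z,\zeta)\in W$, let $d(z,\zeta)\in(0,\infty]$ be the smallest modulus of a zero of $H(z,\zeta,\cdot)$.

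The complement of $\{H=0\}$ in $\C^3$ is pseudoconvex, and $d$ is the distance from $(z,\zeta,0)$ to its boundary in the direction of the last coordinate. By Hartogs' theorem, $-\log d$ is plurisubharmonic in $W$ or identically $-\infty$. By Lemma \ref{lem:crit}, it equals $-\infty$ on the part of the totally real plane $\zeta=\bar z$ that lies in $W$. This set is not pluripolar, so $d\equiv\infty$ in $W$.

Consequently, for $z$ near $z_0$, the entire function $B(z,\cdot)$ takes every value in some open set exactly once. By the Casorati--Weierstrass theorem it is a polynomial, necessarily of degree one. Thus $\partial_z\partial_{\bar w}g(z,w)$ does not depend on $w$, first for $z$ near $z_0$ and then for all $z$. By Hermitian symmetry it does not depend on $z$ either. Hence $\Delta\varphi$ is constant.\qed

\section{Lower bound for the number of zeros - proof of Theorems \ref{thm:plane} and \ref{thm:disk}}

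For a measure on the plane or the disk, put $\Phi(x)=T(e^x)$. This function is convex, and $\Phi'(x)=\mm(\D_{e^x})$.

\subsection{Rescaling at peaks}

\begin{lem}\label{lem:peaks}
Let $\mu_j$ be admissible measures on $\C$ or $\D$. Suppose that $\lambda_j=\Phi_j(x_j)\to\infty$ and $\nu_j\to\nu_\infty\in(0,\infty]$. Assume that, for every real $t$, the point $x_j+t/\nu_j$ lies in the domain of $\Phi_j$ for large $j$, and
\[
\limsup_{j\to\infty}\frac{\Phi_j(x_j+t/\nu_j)}{\lambda_j}\le e^t,\qquad n_j\bigl(e^{x_j+t/\nu_j}\bigr)=o(\lambda_j).
\]
Then $\nu_\infty=2$.
\end{lem}

\begin{proof}
Let $s_j(t)=\Phi_j'(x_j+t/\nu_j)/(\nu_j\lambda_j)$. This is the derivative of the non-negative convex function $\Phi_j(x_j+t/\nu_j)/\lambda_j$, which equals $1$ at $t=0$. Therefore
\begin{equation}\label{eq:s}
\limsup_{j\to\infty} s_j(t)\le e^{t+1},\qquad\liminf_{j\to\infty} s_j(0)\ge1-e^{-1}.
\end{equation}

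Suppose first that $\nu_\infty<\infty$, and rescale by $z=e^{x_j}\zeta$. By \eqref{eq:s}, a subsequence of the rescaled measures $\mm_j/\lambda_j$ converges to a measure $\sigma\ne0$ with $\sigma(\D_r)\le e\nu_\infty r^{\nu_\infty}$ for all $r>0$. Condition \eqref{eq:few} holds, so $\sigma(\D_r)$ is a positive multiple of $r^2$. This forces $\nu_\infty=2$.

Suppose now that $\nu_\infty=\infty$. We will select a point on the circle $|z|=e^{x_j}$ by averaging. Let $\mm^\theta$ be the image of $\mm_j$ under the map
\[
z\mapsto\nu_j(\log z-x_j-i\theta),\qquad|\im\log z-\theta|\le\pi .
\]
For a rectangle $[t_1,t_2]\times[-k,k]$ with $k<\pi\nu_j$, the average of its $\mm^\theta$-measure over $\theta\in[0,2\pi)$ equals
\[
\frac{k\lambda_j}\pi\bigl(s_j(t_2)-s_j(t_1)\bigr).
\]
Put
\[
\Pi=[-3,0]\times[-1,1],\qquad\Pi'=[-8,-5]\times[-1,1],\qquad\Pi_k=[-k,k]^2,
\]
and $\eps_k=2^{-k}/(10ke^{k+2})$. By \eqref{eq:s}, for large $j$ the average for $\Pi$ is at least $0.4\lambda_j/\pi$, and the average for $\Pi'$ is at most $0.05\lambda_j/\pi$. If $k_j\to\infty$ slowly enough, the average for $\Pi_k$ is at most $ke^{k+2}\lambda_j/\pi$ for all $k\le k_j$. Hence there is $\theta=\theta_j$ with
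\[
\Lambda_j:=\mm^{\theta}(\Pi)\ge\frac{\lambda_j}{5\pi}+2\,\mm^\theta(\Pi')+\sum_{k=1}^{k_j}\eps_k\,\mm^\theta(\Pi_k).
\]
It follows that a subsequence of $\mm^{\theta_j}/\Lambda_j$ converges vaguely to a locally finite measure $\sigma$, with $\sigma(\Pi)\ge1$ and $\sigma(\operatorname{int}\Pi')\le\frac12$. Since $\Pi$ and $\Pi'$ have equal area, $\sigma$ is not a multiple of area measure.

Now rescale $\mu_j$ by the affine map $z=e^{x_j+i\theta_j}(1+\zeta/\nu_j)$. Since $\nu_j\log(1+\zeta/\nu_j)\to\zeta$ locally uniformly, the rescaled measures $\mm_j/\Lambda_j$ have the same limit $\sigma$. The disk $|\zeta|\le R$ corresponds to a subset of $\{|z|\le e^{x_j+R/\nu_j}\}$. So the rescaled domains exhaust $\C$, and \eqref{eq:few} holds with $\Lambda_j$ in place of $\lambda_j$. This contradicts Proposition \ref{prop:rigid}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Let $0<\rho<\infty$, and suppose that $n(r)=o(T(r))$. By Edrei's lemma \cite{Edrei}, an unbounded increasing continuous function $T$ of order $\rho$ has P\'olya peaks of order $\rho$. That is, there are $r_j\to\infty$ and $\delta_j\to0$ such that
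\[
T(r)\le(1+\delta_j)(r/r_j)^\rho\,T(r_j)\qquad\text{for }\delta_j\le r/r_j\le1/\delta_j .
\]
Lemma \ref{lem:peaks}, with $\mu_j=\mu$, $x_j=\log r_j$ and $\nu_j=\rho$, shows that $\rho=2$.

It remains to prove the uniform bound, which also covers $\rho=\infty$. If it fails, there are measures $\mu_j$ of order at least $2+\eps$ such that $n_j(r)\le T_j(r)/j$ for all large $r$. Apply Lemma \ref{lem:growth}(i) of the Appendix to $\Phi_j$, with $\alpha=j$ and $\beta=2+\eps/2$. Choose $x_j$ so large that $\Phi_j(x_j)\ge j$, and that $n_j(r)\le T_j(r)/j$ whenever $\log r\ge x_j-j$. Since $(1-t/j)^{-j}\to e^t$, the assumptions of Lemma \ref{lem:peaks} hold along a subsequence, with $\nu_\infty\ge2+\eps/2$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:disk}}

If the theorem fails, there are measures $\mu_j$ on $\D$ of order greater than $j$ such that $n_j(r)\le T_j(r)/j$ for $r$ near $1$. Apply Lemma \ref{lem:growth}(ii) with $\alpha=j$. Choose $x_j\in(-1,0)$ so close to $0$ that $\Phi_j(x_j)\ge j$, and that $n_j(r)\le T_j(r)/j$ whenever $\log r\ge2x_j$. Since $\nu_j>j/|x_j|$, we have $2x_j<x_j+t/\nu_j<0$ for $|t|<j$. The assumptions of Lemma \ref{lem:peaks} hold with $\nu_\infty=\infty$, which is a contradiction.\qed

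\section{Radial measures - proof of Theorem \ref{thm:radial}}

Suppose that $T(r)/r^2$ is unbounded. By Theorem \ref{thm:plane} we may assume that $\rho<5/2$. Then the function $G$ in \eqref{eq:G} has order less than $5/4$ and is not of exponential type. In particular, all the moments $m_k$ are finite. We normalize so that $m_0=1$, put $L(r)=\log G(r)$, and let $n_G(r)$ be the number of zeros of $G$ in $\{|x|\le r\}$. It suffices to derive a contradiction from
\begin{equation}\label{eq:kappa}
n_G(r)\le\kappa L(r)\qquad\text{for all large }r,
\end{equation}
where $\kappa$ is a small absolute constant.

\subsection{Decay near the negative axis}

\begin{lem}\label{lem:decay}
If \eqref{eq:kappa} holds with a sufficiently small absolute constant $\kappa$, then $|G(x)|\le G(|x|)^{-1/3}$ for all large $x$ in the sector $|\arg(-x)|\le\pi/3$.
\end{lem}

\begin{proof}
Put $\omega(y)=\max(y^{1/2},y^{3/2})$ and
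\[
\Lambda(r)=\sup_{t>0}\frac{L(t)}{\omega(t/r)} .
\]
This supremum is finite and at least $L(r)$. Moreover, $\Lambda(r)/\sqrt r\ge\sup_{t\le r}L(t)/\sqrt t\to\infty$. By \eqref{eq:kappa}, $n_G(t)\le\kappa L(t)+O(\sqrt t)$ for all $t>0$. Hence, for large $r$,
\begin{equation}\label{eq:nG}
n_G(t)\le2\kappa\Lambda(r)\,\omega(t/r)\qquad(t>0).
\end{equation}

Let $x_k$ be the zeros of $G$. Hadamard's theorem gives
\[
\log|G(x)|=b(r)\re x+\sum_{|x_k|\le r}\log\Bigl|1-\frac x{x_k}\Bigr|+\sum_{|x_k|>r}\log\Bigl|\Bigl(1-\frac x{x_k}\Bigr)e^{x/x_k}\Bigr| ,
\]
where $b(r)=G'(0)+\sum_{|x_k|\le r}1/x_k$ is real. Recall that $\log|(1-y)e^y|\le C|y|^2/(1+|y|)$. Integrating by parts, we see that for $|x|=t$ the two sums are together at most
\[
n_G(r)\log\Bigl(1+\frac tr\Bigr)+\int_0^r\frac{t\,n_G(s)}{s(s+t)}\dd s+2C\int_r^\infty\frac{t^2n_G(s)}{s^2(s+t)}\dd s .
\]
By \eqref{eq:nG}, this is at most $C_0\kappa\Lambda(r)\omega(t/r)$ with an absolute constant $C_0$. Take $\kappa=1/(10C_0)$, so that
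\begin{equation}\label{eq:logG}
\log|G(x)|\le b(r)\re x+\tfrac1{10}\Lambda(r)\,\omega(|x|/r).
\end{equation}
Put $x=t>0$, divide by $\omega(t/r)\ge t/r$, and take the supremum over $t$. We find that $r\,b(r)\ge\frac9{10}\Lambda(r)$. If $|x|=r$ and $\re x\le-r/2$, then \eqref{eq:logG} now gives $\log|G(x)|\le-\Lambda(r)/3\le-L(r)/3$.
\end{proof}

\subsection{Completion of the proof}

From here on the constants may depend on $\mu$. By Lemma \ref{lem:decay} and Cauchy's estimate,
\begin{equation}\label{eq:Gprime}
|G'(x)|\le C\,G(|x|/2)^{-1/3}\qquad\text{for }|\arg(-x)|\le\pi/6 .
\end{equation}
Let $\widetilde\mu$ be the image of $\mu$ under $z\mapsto|z|^2$. The functions
\[
M(s)=\int_{(0,\infty)}t^s\dd\widetilde\mu(t),\qquad N(s)=\int_0^\infty G'(-t)\,t^s\dd t
\]
are holomorphic for $\re s>0$ and continuous for $\re s\ge0$.

Termwise integration gives $\int tG'(xt)\dd\widetilde\mu(t)=(1-x)^{-2}$ for $|x|<1$. By \eqref{eq:Gprime} and analytic continuation, this holds for all $x=-y<0$. Multiplying by $y^{i\xi}$, with $\xi$ real, and integrating over $y>0$, we obtain
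\[
N(i\xi)M(-i\xi)=\Gamma(1+i\xi)\Gamma(1-i\xi).
\]
Therefore the function $\Psi(s)=N(s)M(s)/\Gamma(1+s)^2$ has modulus one on the imaginary axis. Fix $s_0>0$ with $\Psi(s_0)\ne0$.

Put $\ell_k=m_k^{1/k}$, which is a non-decreasing sequence. Let $R$ be a large integer, let $k=3R+6$, and suppose that $\ell_k\le k$. We have $G(t)\ge\max\{1,(t/\ell_k)^k\}$. So H\"older's inequality and \eqref{eq:Gprime} give
\[
|M(s)|\le\ell_k^{\re s},\qquad|N(s)|\le C(2\ell_k)^{\re s+1}\qquad(0\le\re s\le R).
\]
By Stirling's formula, the subharmonic function
\[
\log|\Psi(s)|-2\re s\cdot\log(\ell_k/R)
\]
is at most $CR$ on the half-circle $|s|=R$, $\re s\ge0$. It vanishes on the diameter. The harmonic measure of the half-circle at $s_0$ is $O(1/R)$, so
\[
\log|\Psi(s_0)|\le2s_0\log(\ell_k/R)+C .
\]
Thus $\ell_{3R+6}\ge c_1R$ for all large $R$, with some $c_1>0$; this is also true when $\ell_k>k$. By monotonicity, $\liminf\ell_k/k>0$. Hence $G$ is of exponential type, contrary to our assumption.\qed

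\begin{proof}[Proof of Corollary \ref{cor:borel}]
Suppose that the exponent of convergence is smaller than the order. Then $G=Pe^h$, where $P$ is a canonical product of finite order, and $h$ is either transcendental or a polynomial whose degree exceeds the order of $P$. In both cases $n_G(r)=o(\log G(r))$. By Theorem \ref{thm:radial}, $G$ is of exponential type. So $h$ has degree one, and $P$ has order less than $1$.
\end{proof}

\section{Examples}

\subsection{The Mittag-Leffler kernels}\label{ex:ML}

Consider the weight $e^{-|z|^\rho}$ with $\rho>2$, and put $\gamma=2/\rho$. Then
\[
G(x)=\frac\rho{2\pi}\sum_{k\ge0}\frac{x^k}{\Gamma(\gamma k+\gamma)} .
\]
Here $\log G(r)\sim r^{1/\gamma}$, and the zeros can be indexed by the integers so that $x_k^{1/\gamma}\sim2\pi ik$ as $|k|\to\infty$ (see \cite{PS}). Hence
\[
T(r)\sim\frac{r^\rho}2,\qquad n(r)\sim\frac{r^\rho}\pi,\qquad\mm(\D_r)\sim\frac{\rho\,r^\rho}2 .
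\]
So the constants in Theorems \ref{thm:plane} and \ref{thm:radial} are at most $2/\pi$. Also, no uniform bound holds with $\mm(\D_r)$ in place of $T(r)$.

\subsection{The exceptional order}

Let $X$ be a standard exponential random variable, and let $U_1,U_2,\dots$ be uniform on $(0,1)$, all independent. Let $\mu$ be the radial probability measure under which $|z|^2$ has the law of $XU_1\cdots U_d$. Then $m_k=k!/(k+1)^d$, and $G$ is $e^x$ times a polynomial of degree $d$. Thus every finite number of zeros occurs at Gaussian growth.

\subsection{An example in the unit disk}\label{ex:disk}

For $s\in\C$, the function $y_s(x)=\sum_{k\ge0}\binom sk x^k/k!$ solves $(xe^xy')'=se^xy$. If $y_s(1)=0$, then
\[
s\int_0^1e^x|y_s|^2\dd x=-\int_0^1xe^x|y_s'|^2\dd x,
\]
so $s$ is real and negative. The entire function $s\mapsto y_s(1)$ has order at most $\frac12$ and equals $1$ at the origin. Therefore $y_s(1)=\prod_l(1+s/\gamma_l)$, with $\gamma_l>0$ and $\sum1/\gamma_l<\infty$.

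Let $\mu$ be the radial probability measure on $\D$ under which $|z|^2$ has the law of $\prod_lU_l^{1/\gamma_l}$. Then $m_k=1/y_k(1)$, and
\[
K(z,w)=\frac1{1-z\bar w}\exp\Bigl(\frac{z\bar w}{1-z\bar w}\Bigr).
\]
This measure has order $1$ and its kernel has no zeros. Hence $\rho_0\ge1$ in Theorem \ref{thm:disk}.

\appendix

\section{A growth lemma}

We prove here the substitute for P\'olya peaks that was used above. It covers infinite order and the unit disk. Related lemmas appear in \cite{BB}.

\begin{lem}\label{lem:growth}
Let $\mu$ be an admissible measure of order $\rho$, let $\Phi(x)=T(e^x)$, and let $\alpha\ge1$. Consider the inequality
\begin{equation}\label{eq:peak}
\Phi(x+t/\nu)\le\Phi(x)\,(1-t/\alpha)^{-\alpha},\qquad|t|<\alpha .
\end{equation}
\begin{enumerate}
\item[(i)] If $\Omega=\C$ and $\rho>\beta>0$, then there are arbitrarily large $x$ for which \eqref{eq:peak} holds with some $\nu\ge\beta$.
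\item[(ii)] If $\Omega=\D$ and $\rho>\alpha$, then there are $x<0$ arbitrarily close to $0$ for which \eqref{eq:peak} holds with some $\nu>\alpha/|x|$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Phi$ is positive, increasing and unbounded, and $\Phi(x)=O(e^{2x})$ as $x\to-\infty$. For $B\ge1$ put
\[
V(B)=\inf_x\bigl\{x+B\,\Phi(x)^{-1/\alpha}\bigr\}.
\]
In case (i), the expression in braces tends to $+\infty$ as $x\to\pm\infty$. In case (ii), it tends to $+\infty$ as $x\to-\infty$ and to $0$ as $x\to0$, and it takes negative values because $\rho>\alpha$. In both cases the infimum is attained at some point $x_B$.

Since $\Phi$ is unbounded, $V(B)=o(B)$. Also $V(B)\ge V(1)+(B-1)\Phi(x_B)^{-1/\alpha}$. Hence $\Phi(x_B)\to\infty$ as $B\to\infty$. Put $\nu_B=\alpha\,\Phi(x_B)^{1/\alpha}/B$. By minimality,
\[
\frac t{\nu_B}+B\,\Phi(x_B+t/\nu_B)^{-1/\alpha}\ge\frac\alpha{\nu_B}
\]
whenever the left side is defined. This is \eqref{eq:peak} with $x=x_B$ and $\nu=\nu_B$.

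In case (ii) we have $x_B+\alpha/\nu_B=V(B)<0$, as required.

In case (i), suppose that $\nu_B<\beta$ for all large $B$. The function $V$ is concave, and wherever it is differentiable,
\[
V'(B)=\Phi(x_B)^{-1/\alpha}=\frac\alpha{\nu_BB}.
\]
So $V(B)\ge\frac\alpha\beta\log B-C$. For $B=\Phi(x)^{1/\alpha}$ we have $V(B)\le x+1$, and therefore $\log\Phi(x)\le\beta x+O(1)$. This contradicts $\rho>\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} W. Bergweiler and H. Bock, \emph{On the growth of meromorphic functions of infinite order}, J. Anal. Math. \textbf{64} (1994), 327--336.

\bibitem{Boas} H. P. Boas, \emph{Lu Qi-Keng's problem}, J. Korean Math. Soc. \textbf{37} (2000), 253--267; arXiv:math/0001036.

\bibitem{Boudreaux} B. J. Boudreaux, \emph{Equivalent Bergman spaces with inequivalent weights}, J. Geom. Anal. \textbf{29} (2019); arXiv:1802.01099.

\bibitem{Edrei} A. Edrei, \emph{Sums of deficiencies of meromorphic functions}, J. Anal. Math. \textbf{14} (1965), 79--107.

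\bibitem{Englis} M. Engli\v{s}, \emph{Zeroes of the Bergman kernel of Hartogs domains}, Comment. Math. Univ. Carolin. \textbf{41} (2000), 199--202.

\bibitem{Gamelin} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{GO} A. A. Goldberg and I. V. Ostrovskii, \emph{Value distribution of meromorphic functions}, Transl. Math. Monogr. 236, Amer. Math. Soc., 2008.

\bibitem{HJS} H. Hedenmalm, S. Jakobsson, and S. Shimorin, \emph{A biharmonic maximum principle for hyperbolic surfaces}, J. Reine Angew. Math. \textbf{550} (2002), 25--75.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Lu} Q.-K. Lu, \emph{On Kaehler manifolds with constant curvature}, Chinese Math.--Acta \textbf{8} (1966), 283--298.

\bibitem{Nishino} T. Nishino, \emph{Sur les valeurs exceptionnelles au sens de Picard d'une fonction enti\`ere de deux variables}, J. Math. Kyoto Univ. \textbf{2} (1963), 365--372.

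\bibitem{Perala} A. Per\"al\"a, \emph{Vanishing Bergman kernels on the disk}, J. Geom. Anal. \textbf{28} (2018); arXiv:1703.05976.

\bibitem{PS} A. Yu. Popov and A. M. Sedletskii, \emph{Distribution of roots of Mittag-Leffler functions}, J. Math. Sci. \textbf{190} (2013), 209--409.

\bibitem{Sjostrand} J. Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem{SY} N. Suita and A. Yamada, \emph{On the Lu Qi-keng conjecture}, Proc. Amer. Math. Soc. \textbf{59} (1976), 222--224.

\bibitem{Zeytuncu} Y. E. Zeytuncu, \emph{Weighted Bergman projections and kernels: $L^p$ regularity and zeros}, Proc. Amer. Math. Soc. \textbf{139} (2011); arXiv:1009.2806.

\end{thebibliography}

\end{document}
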